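# Reliable Adaptive Cubature for Every Tame Integrand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-based error bounds for quasi-Monte Carlo cubature are guaranteed on cones of integrands whose Walsh coefficients decay steadily. One rarely knows whether a given integrand decays in this way. We prove that steady decay is automatic for every integrand that is definable in an o-minimal structure and has a finite moment of order greater than two. This covers finite formulas with arbitrary combinations of jumps, kinks, singularities and Gaussian quantiles. For such an integrand and a suitably randomized Sobol' sequence, the variance has exact order $n^{-1-\beta}L(n)$, with $\beta>0$ and $L$ slowly varying. Confidence intervals are asymptotically exact however slowly the number of replications grows. A stopping rule that knows nothing about the integrand meets the tolerance $\varepsilon$ with probability tending to the nominal level, and costs $O((\log\log(1/\varepsilon))^2)$ times the ideal sample size. The main tool is a theorem that parameter integrals of definable functions vary regularly.

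## 1 Introduction

A quasi-Monte Carlo rule estimates
$$I(f)=\int_{[0,1]^d}f(x)\,dx$$
by averaging $f$ over the first $n=2^m$ nodes of a sequence such as that of Sobol'. The user must decide, from the computed values, when the error has fallen below a tolerance $\varepsilon$. No decision rule works for all integrands, since a spike may hide between the nodes. Hickernell and Jiménez Rugama [13] therefore confined the integrand to a cone in which the Walsh coefficients decay steadily, and they gave an algorithm that is guaranteed on that cone.

This leaves the question of which integrands lie in such a cone. The conditions involve infinitely many unknown coefficients, and the integrands met in applications have jumps, kinks and singularities along intersecting surfaces. Error estimates from independent replications face a similar difficulty. They can be trusted only if the variance is not carried by events that become ever rarer as $n$ grows. As noted in [13], the number of replications required is unknown. See [22] for a survey.

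This article answers both questions for *tame* integrands, meaning those definable in an o-minimal structure. Every finite formula built from arithmetic, comparisons, $\exp$, $\log$, the Gaussian distribution function $\Phi$, its inverse, and analytic functions restricted to compact boxes is tame. Let $f$ be tame, not almost everywhere constant, and in $L^p$ for some $p>2$. For the randomization described in Sect. 2, we prove the following.

1. The integrand lies in a cone of steady decay, and the cone does not depend on the node sequence.
2. The variance is bounded above and below by multiples of $n^{-1-\beta}L(n)$. The exponent $\beta>0$ and the slowly varying function $L$ depend only on $f$.
3. The usual confidence interval from $R$ replications has asymptotically exact coverage as $R\to\infty$, uniformly in $n$.
4. One stopping rule serves all such $f$. As $\varepsilon\to0$, its success probability tends to the nominal level. Its expected cost exceeds the ideal sample size by a factor $O((\log\log(1/\varepsilon))^2)$.

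Section 2 describes the nodes, and Sect. 3 bounds the moments of the error by sums of Walsh coefficients. Section 4 defines the cones, shows that they contain all these integrands (Theorem 2), and analyzes the stopping rule (Theorem 3 and Corollary 1). Examples and a comparison with earlier work follow. The Appendix proves the theorem on definable integrals, Theorem 1, on which the argument rests.

## 2 Digital Sequences

We work in base 2. For $\kappa\in\mathbb N_0^d$, let $|\kappa|=\kappa_1+\dots+\kappa_d$ and $u(\kappa)=\{j:\kappa_j>0\}$. The vector $\kappa^-$ is obtained by subtracting one from each positive entry of $\kappa$. Vectors are compared coordinatewise.

A digital sequence $z_0,z_1,\dots$ is specified by infinite matrices $\mathsf C_1,\dots,\mathsf C_d$ over $\mathbb F_2$. The binary digits of the $j$th coordinate of $z_i$ are the entries of $\mathsf C_j$ times the digit vector of $i$. For a given $m$, identify $\{0,\dots,2^m-1\}$ with $\mathbb F_2^m$, and let $c_{j\ell}\in\mathbb F_2^m$ consist of the first $m$ entries of row $\ell$ of $\mathsf C_j$. Let $\rho(\kappa)$ be the rank of the rows
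$$c_{j\ell},\qquad 1\le j\le d,\quad 1\le \ell\le\kappa_j .$$
We assume a digital $(t,d)$-sequence: for every $m$, these rows are linearly independent whenever $|\kappa|\le m-t$. Sobol' sequences have this property [7]. It follows that
$$\min(|\kappa|,m-t)\le\rho(\kappa)\le m. \tag{1}$$

The nodes are transformed by three standard operations.

*Scrambling* [20]. Take independent fair bits $\xi_{j,w}$, one for each coordinate $j$ and each finite binary word $w$. To each digit of coordinate $j$ of $z_i$ add $\xi_{j,w}$ modulo 2, where $w$ is the word of the preceding unscrambled digits. Each resulting point $x_i$ is uniform on the cube.

*Rotation* [6]. Add, modulo one, a vector $\Delta$ that is uniform on the cube and independent of the bits.

*Folding* [11]. Apply to each coordinate the function $\varphi$ of period one with $\varphi(y)=1-|2y-1|$ on $[0,1]$.

Let $g(y)=f(\varphi(y_1),\dots,\varphi(y_d))$. This function is periodic and has the same distribution as $f$. For $f\in L^2$, the cubature, its error and its variance are
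$$\hat I_m=2^{-m}\sum_{i=0}^{2^m-1}g(x_i+\Delta),\qquad e_m=\hat I_m-I(f),\qquad \sigma_m^2=\mathbb E\,e_m^2 .$$
The estimate is unbiased, and increasing $m$ reuses all earlier function values. Section 5 shows that the rotation is needed.

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if this holds in both directions.

## 3 Walsh Series

In this section the constants depend only on $t$, $d$ and the order $q$ of the moment under consideration.

Say that a wavenumber $k\in\mathbb N_0^d$ has level $\kappa$ if $\lfloor2^{\kappa_j-1}\rfloor\le k_j<2^{\kappa_j}$ for all $j$. Let $D_\kappa$ be the orthogonal projection onto the Walsh functions of level $\kappa$. If $E_{j,\ell}$ averages over dyadic intervals of length $2^{-\ell}$ in coordinate $j$, and $E_{j,-1}=0$, then
$$D_\kappa=\prod_{j=1}^d(E_{j,\kappa_j}-E_{j,\kappa_j-1}).$$
The sum of the squared Walsh coefficients of level $\kappa$ of the rotated integrand, and its average over rotations, are
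$$W_\kappa(\Delta)=\|D_\kappa\, g(\cdot+\Delta)\|_2^2,\qquad \overline W_\kappa=\int_{[0,1]^d}W_\kappa(\Delta)\,d\Delta .$$
We need three sums of these averages:
$$T_\ell=\sum_{\kappa\ne0,\ |\kappa|\ge\ell}\overline W_\kappa\quad(\ell\in\mathbb Z),\qquad Q_\kappa=\sum_{\lambda\ge\kappa}\overline W_\lambda,\qquad U_\ell=\sum_{|\kappa|=\ell}Q_\kappa\quad(\ell\ge1).$$
The tail $T_\ell$ is nonincreasing in $\ell$, and $T_0=\sigma_0^2$ is the variance of $f$.

Averaging over rotations ties these sums to finite differences. For a nonempty $u\subseteq\{1,\dots,d\}$, let $\nabla^u_y g$ be the mixed difference of $g$ with step $y_j$ in each coordinate $j\in u$. For $h\in(0,1]^u$ put
$$\omega_u(h)=\int_{[0,1]^u}\|\nabla^u_{hv}\,g\|_2^2\,dv ,$$
where $hv$ is the coordinatewise product.

**Lemma 1.** *Let $f\in L^2$, $\kappa\neq0$ and $u=u(\kappa)$.*

(a) *Increasing $\kappa_j$ by one, for $j\in u$, multiplies $\overline W_\kappa$ by at least $1/4$. Moreover, $T_{\ell+1}\ge T_\ell/4$ for all $\ell$.*

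(b) *If $2^{-\kappa_j}<h_j\le2^{1-\kappa_j}$ for all $j\in u$, then $\omega_u(h)\asymp Q_\kappa$.*

(c) *$W_\kappa(\Delta)\lesssim Q_\kappa$ for every $\Delta$.*

(d) *$T_\ell\le U_\ell\le\sum_{i\ge0}(1+i)^{d-1}T_{\ell+i}$ for $\ell\ge1$.*

*Proof.* Let $\hat g(\nu)$, $\nu\in\mathbb Z^d$, be the trigonometric Fourier coefficients of $g$, and let $\operatorname{sinc}\theta=(\sin\theta)/\theta$. Averaging $e^{2\pi\sqrt{-1}\,\nu y}$ over dyadic intervals of length $2^{-\ell}$ gives a function of squared norm $\operatorname{sinc}^2(\pi\nu2^{-\ell})$. Parseval's identity in $\Delta$ therefore yields
$$\overline W_\kappa=\sum_\nu|\hat g(\nu)|^2\prod_{j=1}^d w_{\kappa_j}(\nu_j).$$
Here $w_0(\nu)$ is the indicator of $\nu=0$. For $\ell\ge1$ and $\theta=\pi\nu2^{-\ell}$,
$$w_\ell(\nu)=\operatorname{sinc}^2\theta-\operatorname{sinc}^2 2\theta=\theta^{-2}\sin^4\theta ,$$
with value zero at $\nu=0$.

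The inequality $|\sin\theta|\le2|\sin(\theta/2)|$ gives $w_\ell\le4w_{\ell+1}$ for $\ell\ge1$. This is the first claim in (a). The second follows because the map that increases the first positive entry of $\kappa$ by one is injective.

Telescoping in the first formula below, and integrating over $v$ in the second, gives
$$Q_\kappa=\sum_\nu|\hat g(\nu)|^2\prod_{j\in u}\bigl(1-\operatorname{sinc}^2(\pi\nu_j2^{1-\kappa_j})\bigr),$$
$$\omega_u(h)=\sum_\nu|\hat g(\nu)|^2\prod_{j\in u}2\bigl(1-\operatorname{sinc}(2\pi\nu_jh_j)\bigr).$$
Both $1-\operatorname{sinc}^2\theta$ and $1-\operatorname{sinc}\theta$ are comparable to $\min(1,\theta^2)$. This proves (b).

For (c), let $F=g(\cdot+\Delta)$ and $h_j=2^{1-\kappa_j}$. Then
$$W_\kappa(\Delta)\le\Bigl\|\prod_{j\in u}(1-E_{j,\kappa_j-1})F\Bigr\|_2^2=2^{-|u|}\,\mathbb E\,|\nabla^u_{X'-X}F(X)|^2 .$$
Here $X$ is uniform on the cube and, given $X$, the $X'_j$ are independent and uniform on the dyadic intervals of length $h_j$ containing $X_j$. The density of $(X_j,X_j')$ is at most $1/h_j$, and it vanishes when $|X_j'-X_j|>h_j$. The norm $\|\nabla^u_yF\|_2$ is independent of $\Delta$ and even in each $y_j$. Thus the right side is at most $\omega_u(h)$, and (b) applies.

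Finally, a vector $\lambda$ with $|\lambda|=\ell+i$ dominates at least one and at most $(1+i)^{d-1}$ vectors $\kappa$ with $|\kappa|=\ell$. This gives (d). ∎

The variance calculation in the next proof follows Owen [21] and Pan and Owen [24]. The rotation supplies a matching lower bound, and a martingale argument gives the higher moments.

**Lemma 2.** *For all $f\in L^2$, $m\ge0$ and $2\le q<\infty$,*
$$\sigma_m^2\asymp2^{-m}T_m, \tag{2}$$
$$\|e_m\|_q^2\lesssim2^{-m}\sum_{\ell\ge\max(1,m-t+1)}2^{(\ell-m)(1-2/q)}\,U_\ell. \tag{3}$$

*Proof.* Fix $\Delta$ for the moment, and let $F=g(\cdot+\Delta)$. Since each $x_i$ is uniform,
$$e_m=\sum_{\kappa\ne0}Z_\kappa\quad\text{in }L^2,\qquad Z_\kappa=2^{-m}\sum_{i=0}^{2^m-1}D_\kappa F(x_i).$$

*One level.* Let $u=u(\kappa)$ and $\rho=\rho(\kappa^-)$. Divide the cube into dyadic boxes $J=J_1\times\dots\times J_d$ with side lengths $2^{-\kappa_j^-}$. On $J$, the function $D_\kappa F$ is a constant $b_J$ times the product, over $j\in u$, of the signs given by digit $\kappa_j$ of coordinate $j$. Hence $W_\kappa(\Delta)=2^{-|\kappa^-|}\sum_Jb_J^2$.

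Condition on the bits $\xi_{j,w}$ whose words have length less than $\kappa_j^-$. They determine the box containing each $x_i$. Exactly $2^\rho$ boxes are occupied. The indices in an occupied box form a coset, of size $2^{m-\rho}$, of the null space of the rows defining $\rho$. For $x_i\in J$, the product of signs is
$$(-1)^{c\cdot i}\prod_{j\in u}\chi_{j,J_j},\qquad c=\sum_{j\in u}c_{j\kappa_j}.$$
The $\chi_{j,J_j}$ are independent fair signs, given by the bits whose words have length $\kappa_j-1$.

Call $\kappa$ *active* if $c$ lies in the span of the rows defining $\rho$. If $\kappa$ is not active, then $(-1)^{c\cdot i}$ sums to zero over each coset, so $Z_\kappa=0$. If it is active, then
$$Z_\kappa=2^{-\rho}\sum_{J\text{ occupied}}\pm\, b_J\prod_{j\in u}\chi_{j,J_j}. \tag{4}$$
The conditional variance is $S=2^{-2\rho}\sum_{J\text{ occupied}}b_J^2$. Each box is occupied with probability $2^{\rho-|\kappa^-|}$, so
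$$\mathbb E S=2^{-\rho}W_\kappa(\Delta),\qquad S\le2^{|\kappa^-|-\rho}\,\mathbb ES. \tag{5}$$
By linear independence and (1), an active $\kappa$ satisfies
$$|\kappa|>m-t,\qquad m-t-d<\rho\le m. \tag{6}$$

*The variance.* Reveal the bits of coordinate $j$ in order of word length, with all other bits known. By (4), the $Z_\kappa$ are then martingale differences in the index $\kappa_j$. In particular, they are orthogonal. Averaging over $\Delta$ gives
$$\sigma_m^2=\sum_{\kappa\text{ active}}2^{-\rho(\kappa^-)}\,\overline W_\kappa .$$
By (6) and Lemma 1(a), this is $\lesssim2^{-m}T_{m-t+1}\lesssim2^{-m}T_m$.

Conversely, take $\kappa\ne0$ with $|\kappa|\ge m$, and let $\kappa^{(i)}$ be obtained by adding $i$ to each positive entry. If $i\ge1$ and $\kappa^{(i)}$ is not active, then $\rho(\kappa^{(i)})>\rho(\kappa^{(i-1)})$. By (1), this can happen at most $t$ times. So $\kappa^{(i)}$ is active for some $1\le i\le t+1$, and Lemma 1(a) gives $\overline W_{\kappa^{(i)}}\ge4^{-d(t+1)}\overline W_\kappa$. Each active level arises in this way from at most $t+1$ vectors $\kappa$. Since $\rho\le m$, the lower bound in (2) follows.

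*Higher moments.* Fix $\Delta$ again. Burkholder's square function inequality [4] and Minkowski's inequality show that martingale differences $Y_i$ satisfy
$$\Bigl\|\sum_iY_i\Bigr\|_q^2\le C_q\sum_i\|Y_i\|_q^2. \tag{7}$$
Apply (7) to (4), once for each coordinate in $u$. The conditional $q$th moment of $Z_\kappa$ is then $\lesssim S^{q/2}$. By (5), (6) and Lemma 1(c),
$$\|Z_\kappa\|_q^2\lesssim2^{(|\kappa^-|-\rho)(1-2/q)}\,2^{-\rho}W_\kappa(\Delta)\lesssim2^{(|\kappa|-m)(1-2/q)}\,2^{-m}Q_\kappa$$
for every active $\kappa$. Now apply (7) to the partial sums of $\sum_\kappa Z_\kappa$, once for each index $\kappa_j$, and use Fatou's lemma. This gives (3) conditionally on $\Delta$. The bound does not depend on $\Delta$, so it also holds unconditionally. ∎

## 4 Error Estimation and an Adaptive Cubature Algorithm

### 4.1 Cone Conditions

For $a>0$ and $B\ge1$, define
$$\mathcal C(a,B)=\{f\in L^2:\ T_{\ell+i}\le B\,2^{-ai}\,T_\ell\ \text{ for all }\ell,i\ge0\}. \tag{8}$$
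This cone adapts the steady decay condition of [13] to squared coefficients. It also resembles the polished tail condition of nonparametric statistics [27]. It does not involve the generating matrices or an ordering of the wavenumbers.

**Lemma 3.** *Let $f\in\mathcal C(a,B)$, and let $2\le q<\infty$ satisfy $1-2/q<a$. For all $m,i\ge0$,*
$$\sigma_{m+1}\gtrsim\sigma_m,\qquad \sigma_{m+i}^2\lesssim2^{-(1+a)i}\sigma_m^2,\qquad \|e_m\|_q\lesssim\sigma_m, \tag{9}$$
*with constants depending only on $t,d,a,B,q$.*

*Proof.* The first two inequalities follow from (2), Lemma 1(a) and (8). Lemma 1(d) and (8) give $U_\ell\lesssim T_\ell$. In the sum in (3), use $T_\ell\le4^tT_m$ for $\ell<m$, and use (8) for $\ell\ge m$. The resulting geometric series converges, so $\|e_m\|_q^2\lesssim2^{-m}T_m\asymp\sigma_m^2$. ∎

Thus, within a cone, rare events cannot take over the variance as $m$ increases.

### 4.2 Tame Integrands

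An *o-minimal structure* is a collection of subsets of the spaces $\mathbb R^N$, called *definable* sets, with two properties. First, it contains the semialgebraic sets and is closed under finite unions, complements, Cartesian products and coordinate projections. Second, every definable subset of $\mathbb R$ is a finite union of points and intervals. A function is definable if its graph is.

We call $f:(0,1)^d\to\mathbb R$ *tame* if it is definable in some o-minimal structure. We extend it by zero to the boundary of the cube.

There is an o-minimal structure containing $\exp$ and all functions that are analytic near a compact box and restricted to that box [9]. By Speissegger's theorem [26], every o-minimal structure can be enlarged to one that contains $\exp$ and the antiderivatives of all its continuous functions of one variable. This accounts for $\Phi$ and $\Phi^{-1}$. It also allows us to assume that $\exp$ is definable.

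We use the following standard facts [8, Chaps. 1, 3, 6, 7].

- **(O1)** Objects described from definable ones by finitely many logical operations and real quantifiers are definable. Examples are compositions, inverses, suprema and derivatives. Definable functions are Borel measurable.
- **(O2)** Each member of a definable family of functions of one variable is $C^1$ and monotone on each of finitely many intervals, which cover its domain apart from finitely many points. The numbers of intervals and points are bounded over the family. Likewise, the members of a definable family of subsets of $(0,1)$ have boundedly many components, so their length is a definable function of the parameters.
- **(O3)** From a definable family of nonempty sets one can select a point in each set definably.

A positive function $V$ is *regularly varying at zero with index $\beta$* if $V(\lambda s)/V(s)\to\lambda^\beta$ as $s\to0$, for every $\lambda>0$. Equivalently, $V(s)=s^\beta L(1/s)$ with $L$ slowly varying at infinity.

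Integration is not one of the operations covered by (O1). The following theorem shows that integrals nevertheless retain the regularity we need.

**Theorem 1.** *Let $G:(0,1)^N\times(0,1)\to[0,\infty)$ be definable in an o-minimal structure, and let $V(s)=\int G(y,s)\,dy$. Suppose that for some $r>1$ and $A>0$,*
$$V(s)\ge s^A\quad\text{and}\quad\int G(y,s)^r\,dy\le s^{-A}\qquad\text{for all small }s .$$
*Then $V$ is regularly varying at zero with a finite index $\beta$, and $\log V(s)/\log s\to\beta$.*

The proof is in the Appendix. We now apply it to the mixed differences of $g$.

**Theorem 2.** *Let $f$ be tame and not almost everywhere constant, and let $f\in L^p$ for some $2<p<\infty$. There exist a number $\beta$ with*
$$\frac{1-2/p}{d}\le\beta\le2$$
*and a slowly varying function $L$, both depending only on $f$, such that:*

(a) *for every $a\in(0,\beta)$ there is a $B$ with $f\in\mathcal C(a,B)$;*

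(b) *for every binary digital $(t,d)$-sequence, $\sigma_m^2\asymp n^{-1-\beta}L(n)$ as $n=2^m\to\infty$;*

(c) *$\sup_m\|e_m\|_q/\sigma_m<\infty$ whenever $2\le q<\infty$ and $1-2/q<\beta$.*

*The constants may depend on $f$, $t$ and $q$.*

*Proof.* Write $h_u=\prod_{j\in u}h_j$, and define
$$\Lambda(s)=\sum_{u\ne\emptyset}\ \int_{\{h\in(0,1]^u:\ s\le h_u\le2^{d+1}s\}}\omega_u(h)\,\frac{dh}{h_u}. \tag{10}$$

*Comparison with the Walsh sums.* The sets of $h$ in Lemma 1(b) partition $(0,1]^u$ into cells indexed by the $\kappa$ with $u(\kappa)=u$. Each cell has measure $(\log2)^{|u|}$ under $dh/h_u$.

Let $m>d$ and $2^{-m-1}<s\le2^{-m}$. The region in (10) contains the cells with $|\kappa|=m$, and it is covered by those with $m-d\le|\kappa|\le m+d$. Parts (a), (b) and (d) of Lemma 1 give
$$T_m\lesssim\Lambda(s)\lesssim\sum_{i\ge0}(1+i)^{d-1}T_{m+i}, \tag{11}$$
with constants depending only on $d$.

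*Regular variation.* The function $\Lambda(s)$ is the integral over $(x,h,v)\in(0,1)^{3d}$ of
$$G(x,h,v,s)=\sum_{u\ne\emptyset}\mathbf 1\{s\le h_u\le2^{d+1}s\}\,\frac{|\nabla^u_{hv}\,g(x)|^2}{h_u}.$$
This involves $g$ only on $[0,2]^d$, where $g$ is definable. So $G$ is definable, and $\int G^{p/2}\lesssim s^{-p/2}\|f\|_p^p$.

Since $T_m\ge4^{-m}T_0>0$, (11) gives $\Lambda(s)\gtrsim s^2$. By Theorem 1, $\Lambda(s)=s^\beta L(1/s)$ with $L$ slowly varying and $\beta\le2$.

*The index is positive.* Let $g_b=\max(-b,\min(g,b))$. By (O2), the variation of $g_b$ along any axis-parallel segment in $[0,2]^d$ is $\lesssim b$, uniformly in the segment and in $b$. Hence $\|\nabla^{\{j\}}_yg_b\|_1\lesssim by$ for $0<y\le1$, and so $\|\nabla^{\{j\}}_yg_b\|_2^2\lesssim b^2y$. Also $\|g-g_b\|_2^2\le b^{2-p}\|f\|_p^p$. Taking $b=y^{-1/p}$ gives
$$\|\nabla^{\{j\}}_yg\|_2^2\lesssim y^{1-2/p}.$$
Each further difference at most doubles the norm, so $\omega_u(h)\lesssim(\min_{j\in u}h_j)^{1-2/p}$.

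In the region in (10), we have $s\le\min_jh_j\lesssim s^{1/d}$. Therefore
$$\Lambda(s)\lesssim s^{(1-2/p)/d}\log^d(1/s),$$
which proves the lower bound on $\beta$.

*The cone condition.* Fix $a\in(0,\beta)$ and put $\Lambda_m=\Lambda(2^{-m})$. By regular variation, there is an $m_0>d$ such that $\Lambda_{m+1}\le2^{-a}\Lambda_m$ for $m\ge m_0$. For these $m$, the left inequality in (11) gives
$$T_{m+i}\lesssim2^{-ai}\Lambda_m. \tag{12}$$
Split the sum in (11) at an index $i_0$, and use (12) on the later terms:
$$\Lambda_m\le C_d\Bigl(i_0^d\,T_m+\Lambda_m\sum_{i\ge i_0}(1+i)^{d-1}2^{-ai}\Bigr).$$
For $i_0$ large enough, the second term is at most $\Lambda_m/2$. Thus $T_m\asymp\Lambda_m$ for $m\ge m_0$, and (12) becomes the inequality in (8) for $\ell\ge m_0$. The finitely many smaller $\ell$ are covered by increasing $B$, since all $T_\ell$ are positive and nonincreasing. This proves (a).

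Part (b) now follows from (2), and part (c) from Lemma 3. ∎

### 4.3 An Adaptive Cubature Algorithm and Its Cost

The algorithm uses a pilot run followed by a fresh sample, as do the Monte Carlo procedures in [12, 16]. It does not take the cone parameters as input.

**Algorithm 1.** Given a tolerance $\varepsilon>0$, a failure probability $\delta\in(0,1)$ and an integer $R\ge2$, let $\zeta=\Phi^{-1}(1-\delta/2)$. Draw $R$ independent randomizations of the sequence, each with its own scrambling and rotation, and set $m=0$.

**Step 1.** Compute $\hat I_m$ for each randomization. Let $\bar I_m$ be the mean of these $R$ values, and let $\hat\sigma_m^2$ be their unbiased sample variance.

**Step 2.** If $\zeta\hat\sigma_m>\varepsilon\sqrt R$, increase $m$ by one and return to Step 1. Otherwise set $M=m$.

**Step 3.** Let $R'=\lceil\max(\sqrt R,\ \zeta^2\hat\sigma_M^2/\varepsilon^2)\rceil$. Return the mean, $\hat I$, of $\hat I_M$ over $R'$ new independent randomizations.

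We compare its cost with the ideal sample size
$$n_\varepsilon=\min\{2^m:\sigma_m\le\varepsilon\}.$$
This is what a single randomized net would need if all the variances were known in advance.

**Theorem 3.** *Let $f\in\mathcal C(a,B)$ be not almost everywhere constant. There are positive constants $C,c,\gamma$, depending only on $t,d,a,B,\delta$, such that the following hold for all $\varepsilon>0$ and $R\ge2$.*

(a) *For every fixed $m$,*
$$\Bigl|\,\mathbb P\bigl(|\bar I_m-I(f)|\le\zeta\hat\sigma_m/\sqrt R\bigr)-(1-\delta)\Bigr|\le CR^{-\gamma}.$$

(b) *The output of Algorithm 1 satisfies*
$$\mathbb P(|\hat I-I(f)|>\varepsilon)\le\delta+\mathcal E,\qquad \mathcal E=CR^{-\gamma}+C\log(2+\sigma_0/\varepsilon)\,e^{-cR}.$$
*If $2\varepsilon\sqrt R<\zeta\sigma_0$, this probability is also at least $\delta-\mathcal E$.*

(c) *The expected number of integrand values is at most $CR\,n_\varepsilon$.*

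*Proof.* Choose $q\in(2,3]$ with $1-2/q<a$. Put $\gamma=(q-2)/(q+2)$ and $\eta=R^{-\gamma}$. In proving (a) and (b), we may assume that $R$ is large, since $C$ can be increased. In particular, assume $\eta\le1/2$.

*Three estimates.* The ratio $\hat\sigma_m^2/\sigma_m^2$ is the average, over pairs of replications, of the kernel $K=(e_m-e_m')^2/(2\sigma_m^2)$. This kernel has mean one. By (9), its moment of order $q/2$ is bounded uniformly in $m$. So there is a constant $H$ with $\mathbb E\min(K,H)\ge1/2$.

Hoeffding's inequality for U-statistics [14] says that the pair average of a kernel with values in $[0,H]$ falls below its mean by $x$ with probability at most $\exp(-2\lfloor R/2\rfloor x^2/H^2)$. Hence
$$\mathbb P(\hat\sigma_m\le\sigma_m/2)\le e^{-cR}. \tag{13}$$

The pair average is also an average, over permutations, of means of $\lfloor R/2\rfloor$ independent copies of $K$. Independent centered variables satisfy $\mathbb E|\sum Y_i|^r\le2\sum\mathbb E|Y_i|^r$ for $1\le r\le2$ [2]. With Jensen's inequality, this gives $\mathbb E|\hat\sigma_m^2/\sigma_m^2-1|^{q/2}\lesssim R^{1-q/2}$. Therefore
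$$\mathbb P(|\hat\sigma_m/\sigma_m-1|>\eta)\lesssim\eta^{-q/2}R^{1-q/2}=\eta. \tag{14}$$

Finally, let $\bar e$ be the mean of $k$ independent copies of $e_m$. The Berry–Esseen theorem for moments of order $q$ [25, Chap. 5] and (9) give
$$\sup_x\bigl|\mathbb P(\sqrt k\,\bar e/\sigma_m\le x)-\Phi(x)\bigr|\lesssim(\|e_m\|_q/\sigma_m)^q\,k^{1-q/2}\lesssim\eta\qquad\text{if }k\ge\sqrt R. \tag{15}$$
Part (a) follows from (14) and (15).

*The stopping level.* Let $\tau=\varepsilon\sqrt R/\zeta$, so that $M$ is the first level with $\hat\sigma_M\le\tau$. Let $m_1$ be the first level with $\sigma_m\le2\tau$, and let $m_2$ be the first with $\sigma_m\le\tau/2$. By (9),
$$m_1\lesssim\log(2+\sigma_0/\varepsilon),\qquad 0\le m_2-m_1\lesssim1 .$$
By (13) and (14), with probability at least $1-\mathcal E$ we have
$$\hat\sigma_m>\sigma_m/2\quad(m<m_1),\qquad|\hat\sigma_m/\sigma_m-1|\le\eta\quad(m_1\le m\le m_2).$$
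On this event, $m_1\le M\le m_2$, and so $\varepsilon\sqrt{R'}/\sigma_M\ge\zeta(1-\eta)$. Condition on the pilot run and apply (15) with $k=R'$. The conditional failure probability is at most $\delta+C\eta$. After increasing $C$, this proves the upper bound in (b).

If $2\varepsilon\sqrt R<\zeta\sigma_0$, then $m_1\ge1$. The first inequality in (9) then gives $\sigma_M\gtrsim\sigma_{m_1-1}>2\tau$ on the same event. Thus
$$\zeta^2\hat\sigma_M^2/\varepsilon^2=R\hat\sigma_M^2/\tau^2\gtrsim R .$$
For large $R$, this is the larger term in the definition of $R'$, and rounding changes it by a factor $1+O(1/R)$. Hence $\varepsilon\sqrt{R'}/\sigma_M\le\zeta(1+C\eta)$, and (15) gives the lower bound in (b).

*The cost.* Since $R'\le R$, the algorithm uses at most $2R\,2^M$ values. Write $n_\varepsilon=2^{m_\varepsilon}$. Markov's inequality and (9) give
$$\mathbb P(M>m_\varepsilon+i)\le\mathbb P(\hat\sigma_{m_\varepsilon+i}>\tau)\le\sigma_{m_\varepsilon+i}^2/\tau^2\lesssim2^{-(1+a)i}.$$
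Because $a>0$, it follows that $\mathbb E\,2^M\lesssim n_\varepsilon$. ∎

Theorems 2 and 3 together remove the cone from the hypotheses.

**Corollary 1.** *Let $f$ be tame, not almost everywhere constant, and in $L^p$ for some $p>2$. The coverage of the interval $\bar I_m\pm\zeta\hat\sigma_m/\sqrt R$ tends to $1-\delta$ as $R\to\infty$, uniformly in $m$. Algorithm 1 with $R=\lceil(\log\log(1/\varepsilon))^2\rceil$ satisfies*
$$\lim_{\varepsilon\to0}\mathbb P(|\hat I-I(f)|\le\varepsilon)=1-\delta ,$$
*and its expected cost is*
$$O\bigl(n_\varepsilon(\log\log(1/\varepsilon))^2\bigr),\qquad\text{where }n_\varepsilon=\varepsilon^{-2/(1+\beta)+o(1)} .$$

## 5 Examples

**Gaussian models.** Let $S_j=\exp\bigl(b_j+\sum_kA_{jk}\Phi^{-1}(x_k)\bigr)$, with arbitrary real coefficients. The payoff
$$f(x)=\max\Bigl(\frac1d\sum_{j=1}^dS_j-K_1,\ 0\Bigr)\,\mathbf 1\Bigl\{\min_jS_j>K_2\Bigr\}$$
of an Asian barrier option is tame and has all moments. Corollary 1 applies whenever it is not almost everywhere constant. No condition is needed on the matrix $(A_{jk})$, or on how the kink meets the jumps and the boundary singularities.

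The same holds, subject to the moment condition, for the output of any program that performs a bounded number of the operations listed in Sect. 1 in exact arithmetic.

**Smooth integrands.** If the mixed derivatives of $f$ of order at most one in each variable are square integrable, then folding preserves this property, and $\omega_u(h)\lesssim h_u^2$. For tame $f$ it follows from (10) that $\beta=2$. Thus the rotation does not spoil the familiar exponent $3$ for the variance of scrambled nets.

**Piecewise algebraic integrands.** Suppose that $f$ in Theorem 2 is semialgebraic or, more generally, globally subanalytic. By [5], the integral $\Lambda$ is then a polynomial in globally subanalytic functions of $s$ and their logarithms. Such functions have Puiseux expansions at zero. Theorem 2(b) therefore becomes
$$\sigma_m^2\asymp n^{-1-\beta}(\log n)^k,\qquad\beta\in\mathbb Q,\quad k\in\mathbb N_0 .$$

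**The rotation is needed.** Take $d=1$, the van der Corput sequence, and $\Delta=0$. Let $f$ be the indicator of $(0,\theta)$, where $\theta=\sum_{i\ge1}2^{-i!}$, and let $\theta_k$ be the $k$th partial sum. Take $\varepsilon=2^{-(k+1)!-1}$ and any $R\le\varepsilon^{-1/2}$.

At level $m=k!+1$, a replication equals $\theta_k$ unless one of its nodes falls in a set of measure $\theta-\theta_k\le4\varepsilon$. So $M\le m$ with probability at least $1-4R\,2^m\varepsilon$, which tends to one as $k\to\infty$. The output is then a multiple of $2^{-m}/R'$. It either equals $\theta_k$ or differs from $\theta_k$ by at least $2^{-m}/R$. For large $k$, its error exceeds $\varepsilon$ in both cases.

Without the rotation, therefore, the algorithm fails with probability tending to one along these tolerances, even for the indicator of an interval.

## 6 Discussion

Earlier justifications of randomized quasi-Monte Carlo intervals need smoothness, prior bounds, or many replications.

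- Loh [17] proved a central limit theorem for smooth integrands and nets with $t=0$.
- Nakayama and Tuffin [19] obtained valid intervals by letting the number of replications grow like a power of $n$, which lowers the convergence rate.
- Jain, Hickernell, Owen and Sorokin [15] obtained finite-sample intervals from known bounds on $f$. These intervals shrink more slowly than the standard deviation of a single net of the same cost.
- Pan [23] justified quantile intervals under linear scrambling for a class of infinitely differentiable integrands. On that class his intervals shrink faster than ours.

Corollary 1 needs neither smoothness nor a known bound, and it retains the rate of a single randomized net up to an iterated logarithm. For nonsmooth integrands, results such as [10] bound the variance from above under specific geometric assumptions. Theorem 2 shows that an exact order always exists, although it does not compute $\beta$.

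Tameness is a familiar hypothesis in nonsmooth optimization [3]. We know of no earlier use of it to justify a cubature error estimate. For globally subanalytic functions, Theorem 1 follows from [5]. We are not aware of an earlier version for arbitrary o-minimal structures.

The results have limits. The constants grow rapidly with $t$ and $d$. The constant $B$ cannot be bounded in terms of the length of the formula, since the indicator of a very short interval has a short formula. Some such limitation is unavoidable, for the reason identified in [1], and so Corollary 1 is asymptotic in $\varepsilon$ for each fixed $f$. Functions that oscillate infinitely often are not tame. These include the Keister integrand used in [13], although its restrictions to compact boxes inside the open cube are tame.

Linear scrambling with a digital shift has the same variance as nested scrambling [18], so Theorem 2(b) holds for it as well. Our higher moment bound uses nested scrambling. A stopping rule for linear scrambling that is reliable for every tame integrand remains to be found.

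## References

1. Bahadur, R.R., Savage, L.J.: The nonexistence of certain statistical procedures in nonparametric problems. Ann. Math. Statist. **27**, 1115–1122 (1956).
2. von Bahr, B., Esseen, C.-G.: Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Ann. Math. Statist. **36**, 299–303 (1965).
3. Bolte, J., Daniilidis, A., Lewis, A., Shiota, M.: Clarke subgradients of stratifiable functions. SIAM J. Optim. **18**, 556–572 (2007).
4. Burkholder, D.L.: Distribution function inequalities for martingales. Ann. Probab. **1**, 19–42 (1973).
5. Comte, G., Lion, J.-M., Rolin, J.-P.: Nature log-analytique du volume des sous-analytiques. Illinois J. Math. **44**, 884–888 (2000).
6. Cranley, R., Patterson, T.N.L.: Randomization of number theoretic methods for multiple integration. SIAM J. Numer. Anal. **13**, 904–914 (1976).
7. Dick, J., Pillichshammer, F.: Digital Nets and Sequences. Cambridge University Press (2010).
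8. van den Dries, L.: Tame Topology and O-minimal Structures. Cambridge University Press (1998).
9. van den Dries, L., Miller, C.: On the real exponential field with restricted analytic functions. Israel J. Math. **85**, 19–56 (1994).
10. He, Z., Wang, X.: On the convergence rate of randomized quasi-Monte Carlo for discontinuous functions. SIAM J. Numer. Anal. **53**, 2488–2503 (2015).
11. Hickernell, F.J.: Obtaining $O(N^{-2+\epsilon})$ convergence for lattice quadrature rules. In: Monte Carlo and Quasi-Monte Carlo Methods 2000, pp. 274–289. Springer (2002).
12. Hickernell, F.J., Jiang, L., Liu, Y., Owen, A.B.: Guaranteed conservative fixed width confidence intervals via Monte Carlo sampling. In: Monte Carlo and Quasi-Monte Carlo Methods 2012, pp. 105–128. Springer (2013).
13. Hickernell, F.J., Jiménez Rugama, Ll.A.: Reliable adaptive cubature using digital sequences. In: Monte Carlo and Quasi-Monte Carlo Methods 2014, pp. 367–383. Springer (2016). arXiv:1410.8615.
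14. Hoeffding, W.: Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. **58**, 13–30 (1963).
15. Jain, A., Hickernell, F.J., Owen, A.B., Sorokin, A.G.: Empirical Bernstein and betting confidence intervals for randomized quasi-Monte Carlo. Preprint (2025).
16. Kunsch, R.J., Novak, E., Rudolf, D.: Solvable integration problems and optimal sample size selection. J. Complexity **53**, 40–67 (2019).
17. Loh, W.-L.: On the asymptotic distribution of scrambled net quadrature. Ann. Statist. **31**, 1282–1324 (2003).
18. Matoušek, J.: On the $L_2$-discrepancy for anchored boxes. J. Complexity **14**, 527–556 (1998).
19. Nakayama, M.K., Tuffin, B.: Sufficient conditions for central limit theorems and confidence intervals for randomized quasi-Monte Carlo methods. ACM Trans. Model. Comput. Simul. **34** (2024).
20. Owen, A.B.: Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences. In: Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing, pp. 299–317. Springer (1995).
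21. Owen, A.B.: Monte Carlo variance of scrambled net quadrature. SIAM J. Numer. Anal. **34**, 1884–1910 (1997).
22. Owen, A.B.: Error estimation for quasi-Monte Carlo. arXiv:2501.00150.
23. Pan, Z.: Quasi-Monte Carlo confidence intervals using quantiles of randomized nets. arXiv:2504.19138.
24. Pan, Z., Owen, A.B.: The nonzero gain coefficients of Sobol's sequences are always powers of two. J. Complexity **75**, 101700 (2023).
25. Petrov, V.V.: Limit Theorems of Probability Theory. Oxford University Press (1995).
26. Speissegger, P.: The Pfaffian closure of an o-minimal structure. J. Reine Angew. Math. **508**, 189–211 (1999).
27. Szabó, B., van der Vaart, A.W., van Zanten, J.H.: Frequentist coverage of adaptive nonparametric Bayesian credible sets. Ann. Statist. **43**, 1391–1428 (2015).

## Appendix: Regular Variation of Definable Integrals

We begin with a standard fact about one variable.

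**Lemma 4.** *Let $v$ be a positive definable function with $s^A\le v(s)\le s^{-A}$ for small $s$. Then $\alpha=\lim_{s\to0}\log v(s)/\log s$ exists and is finite, and $v$ is regularly varying at zero with index $\alpha$.*

*Proof.* By (O1) and (O2), the function $sv'(s)/v(s)$ is monotone near zero, so it has a limit in $[-\infty,\infty]$. By l'Hôpital's rule, $\log v(s)/\log s$ has the same limit, which is therefore finite. Integrating $v'/v$ from $s$ to $\lambda s$ gives $v(\lambda s)/v(s)\to\lambda^\alpha$. ∎

*Proof of Theorem 1.* We first make $G$ monotone. We then compare its integrals at $s$ and $\lambda s$ by an explicit change of variables, which can be checked along definable curves.

**Step 1: rearrangement.** With $s$ and the other variables fixed, replace $G$ by its decreasing rearrangement in $y_1$:
$$G^*(y_1)=\inf\bigl\{b\ge0:\ \operatorname{length}\{y\in(0,1):G(y)>b\}\le y_1\bigr\}.$$
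This function is finite. By (O1) and (O2), it is definable jointly in all variables. It has the same integral as $G$, and the same integral of the $r$th power.

Rearrangement preserves pointwise inequalities. A subsequent rearrangement in $y_2$ therefore keeps the function nonincreasing in $y_1$, and so on. After $N$ rearrangements, we may assume that $G(y,s)$ is nonincreasing in every $y_j$.

**Step 2: locating the mass.** Put
$$P(y)=y_1\cdots y_N,\qquad H(y,s)=P(y)G(y,s),\qquad \mu(s)=\sup_yH(y,s),\qquad \ell=\log(1/s).$$
The function $\mu$ is definable. Integrating over the box between $0$ and $y$ and using monotonicity gives $H(y,s)\le V(s)$. Hence
$$\mu(s)\le V(s)\le s^{-A/r}.$$

By Hölder's inequality, the integral of $G$ over $\{\min_jy_j<s^{A'}\}$ is at most $s^{-A/r}(Ns^{A'})^{1-1/r}$. Fix $A'$ so large that this is at most $s^{A+1}\le sV(s)$ for small $s$. The remaining cube $[s^{A'},1)^N$ has measure $(A'\ell)^N$ under $dy/P(y)$. Thus
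$$\mu(s)\le V(s)\le(1-s)^{-1}(A'\ell)^N\mu(s). \tag{16}$$
Lemma 4 now applies to $\mu$. Let $\beta$ be its index. By (16), $\log V(s)/\log s\to\beta$.

Define the definable family of sets
$$\Omega_s=\{y\in[s^{A'},1)^N:\ H(y,s)\ge\ell^{-N-1}\mu(s)\}.$$
The integral of $G$ outside $\Omega_s$ is at most $sV(s)+(A')^N\mu(s)/\ell$. Therefore
$$\int_{\Omega_s}G(y,s)\,dy=(1-o(1))V(s). \tag{17}$$

**Step 3: a pointwise comparison.** Fix $\lambda>0$ and $\eta\in(0,1)$. For small $s$, let
$$\theta=\theta(s)=\frac{\log(\lambda s)}{\log s},\qquad\Psi_s(y)=\bigl((1-\eta)y_1^\theta,\dots,(1-\eta)y_N^\theta\bigr).$$
Then $\theta\to1$, and $\Psi_s$ maps $(0,1)^N$ injectively into itself. We claim that for all sufficiently small $s$ and all $y\in\Omega_s$,
$$G(\Psi_s(y),\lambda s)\,P(y)^\theta\ge(1-\eta)\lambda^\beta H(y,s). \tag{18}$$

Suppose otherwise. Since $\exp$ is definable, so is the set of $s$ for which (18) fails at some $y\in\Omega_s$. This set accumulates at zero, so it contains an interval $(0,s_1)$. By (O3), there is a definable curve $y(s)\in\Omega_s$ along which (18) fails for every $s\in(0,s_1)$.

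Each coordinate satisfies $s^{A'}\le y_j(s)<1$, so Lemma 4 gives it an index $\alpha_j$. Both conclusions of that lemma together yield
$$y_j(s)^\theta=y_j(s)\exp\Bigl(\log\lambda\,\frac{\log y_j(s)}{\log s}\Bigr)\sim\lambda^{\alpha_j}y_j(s)\sim y_j(\lambda s). \tag{19}$$
In particular, $\Psi_s(y(s))\le y(\lambda s)$ for small $s$.

The function $v(s)=H(y(s),s)$ is definable and lies between $\ell^{-N-1}\mu(s)$ and $\mu(s)$. By Lemma 4, it is regularly varying with index $\beta$. Monotonicity of $G$ and (19) now give
$$G(\Psi_s(y(s)),\lambda s)\,P(y(s))^\theta\ \ge\ G(y(\lambda s),\lambda s)\,P(y(s))^\theta\ =\ v(\lambda s)\,\frac{P(y(s))^\theta}{P(y(\lambda s))}\ \sim\ \lambda^\beta v(s).$$
So (18) holds along the curve for small $s$. This contradiction proves the claim.

**Step 4: integration.** The Jacobian of $\Psi_s$ is $(1-\eta)^N\theta^NP(y)^{\theta-1}$. By (18) and (17),
$$
\begin{aligned}
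V(\lambda s)&\ge(1-\eta)^N\theta^N\int_{\Omega_s}G(\Psi_s(y),\lambda s)\,P(y)^{\theta-1}\,dy\\
&\ge(1-\eta)^{N+1}\theta^N\lambda^\beta\,(1-o(1))\,V(s).
\end{aligned}
$$
Letting $s\to0$ and then $\eta\to0$ shows that $\liminf_{s\to0}V(\lambda s)/V(s)\ge\lambda^\beta$ for every $\lambda>0$. The same statement for $1/\lambda$, applied at $\lambda s$, gives the matching bound on the limit superior. Hence $V(\lambda s)/V(s)\to\lambda^\beta$. ∎
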